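\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}

\begin{document}
\title[Stability of syzygy bundles in large degree]{Stability of syzygy bundles on Fano and Calabi--Yau varieties in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Ren asked whether every globally generated ample line bundle $L$ on a Fano or weak Calabi--Yau variety of Picard number $1$ has a stable syzygy bundle. We prove this in every dimension $n$ under the sole extra assumption $L^n\geq 2^n(n+1)^{5n}$. Hence the possible exceptions form finitely many deformation families in each dimension. We also show that the assumption on the Picard number is necessary: unstable syzygy bundles exist on smooth toric Fano $n$-folds of Picard number $2$ and index $n/2$, and on anticanonically embedded Fano varieties.
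\end{abstract}

\maketitle

\section{Introduction}
We work over $\mathbb{C}$. A globally generated ample line bundle $L$ on a smooth projective variety $X$ of dimension $n$ has a \emph{syzygy bundle} $M_L$, defined by the exact sequence
\[0\to M_L\to \HH^0(X,L)\otimes\OO_X\to L\to 0.\]
Write $\mu_L(F)=c_1(F)L^{n-1}/\rk(F)$. We call $M_L$ \emph{stable} if $\mu_L(F)<\mu_L(M_L)$ for all nonzero subsheaves $F$ of smaller rank, and \emph{unstable} if $\mu_L(F)>\mu_L(M_L)$ for some subsheaf $F$. We say that $X$ is \emph{Fano} if $-K_X$ is ample, and \emph{weak Calabi--Yau} if $K_X\equiv0$.

The earlier results closest to ours are the following.
\begin{enumerate}
\item Camere \cite{Cam} treated K3 and abelian surfaces, and Caucci and Lahoz \cite{CL} treated powers of ample line bundles on abelian varieties.
\item On a fixed variety, high powers of an ample line bundle have stable syzygy bundles. This is due to Ein, Lazarsfeld and Mustopa \cite{ELM} for surfaces and for $\mathrm{Pic}(X)\cong\mathbb{Z}$, and to Rekuski \cite{Rek} in general.
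\item For Picard number $\rho(X)=1$ and $-K_X$ nef, Jiang and Ren \cite{JR} deduced stability from sign conditions on the Hilbert polynomial. These hold for several special classes, for weak Calabi--Yau varieties with $n\leq4$, and for Fano varieties with $n\leq 5$.
\item For $\rho(X)=1$, Sarkar \cite{Sar} proved stability when every ample line bundle has two independent sections. He also found unstable examples of general type.
\end{enumerate}

Our subject is the question with which Jiang and Ren end their study of Picard number $1$.

\begin{question}[{\cite{JR}}]\label{question JR}
Suppose that $n\geq2$, $\rho(X)=1$, and $X$ is Fano or weak Calabi--Yau. Is $M_L$ stable for every globally generated ample $L$?
\end{question}

\subsection{Finiteness of exceptions in every dimension}
When $\rho(X)=1$, we denote by $H$ an ample generator of the N\'eron--Severi group modulo torsion. Put
\[v(n)=(n+1)^n\Big(n+1+\frac{\sqrt n}{2}\Big)^n.\]
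Our main result confines any counterexample to an explicit range.

\begin{thm}\label{thm main}
Let $X$ be a Fano or weak Calabi--Yau variety of dimension $n\geq2$ with $\rho(X)=1$, and let $L\equiv H^{\otimes\ell}$ be globally generated and ample. If $M_L$ is not stable, then
\[H^n\leq v(n)\qquad\text{and}\qquad \ell<n(n^2+n+2).\]
In particular, $M_L$ is stable if $L^n\geq 2^n(n+1)^{5n}$. For each $n$, the pairs $(X,L)$ with $M_L$ not stable lie in finitely many deformation families.
\end{thm}

\begin{rmk}
This falls short of a full answer to Question~\ref{question JR}. We neither exclude the remaining families nor know an exception among them. Fano $n$-folds are bounded, so for them the content is the explicit bound on $\ell$. Weak Calabi--Yau $n$-folds of Picard number $1$ are not bounded, and for them the main point is the bound on $H^n$.
\end{rmk}

The bound on $H^n$ comes from a non-vanishing theorem for $H$ (Theorem~\ref{thm nonvanishing}). Its proof uses the Wronskians of the linear systems $|H^{\otimes k}|$, and needs no information on Todd classes.

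\subsection{Higher Picard number}
Both the stability and the finiteness fail without the assumption $\rho(X)=1$.

\begin{thm}\label{thm examples}
\begin{enumerate}
\item For every $r\geq83$ there is a smooth toric Fano variety of dimension $2r$, index $r$ and Picard number $2$, with a very ample $L$ such that $M_L$ is unstable.
\item For every $b\geq32$ there is a Fano variety $X$ of dimension $7b$ and Picard number $2$ such that $-K_X$ is very ample and $M_{-K_X}$ is unstable.
\item There is a smooth toric Fano variety of Picard number $3$ on which $M_L$ is unstable for infinitely many very ample $L$.
\end{enumerate}
\end{thm}

The index in (1) is close to the largest possible one, since a Fano $n$-fold of index greater than $n/2+1$ has Picard number $1$ by Wi\'sniewski \cite{Wis}.

Section~\ref{section 2} gives two sufficient conditions for stability. Section~\ref{section 3} proves the non-vanishing theorem, and Section~\ref{section 4} deduces Theorem~\ref{thm main}. Section~\ref{section 5} contains the examples.

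\section{Two stability criteria on varieties of Picard number one}\label{section 2}
In this section $X$, $H$ and $L\equiv H^{\otimes \ell}$ are as in Theorem~\ref{thm main}, and $P(t)$ is the Hilbert polynomial of $H$. By Kodaira vanishing and Riemann--Roch, $\hh^0(X,N)=P(k)$ whenever $N\equiv H^{\otimes k}$ with $k>0$.

\begin{thm}\label{thm criteria}
The bundle $M_L$ is stable in each of the following cases:
\begin{enumerate}
\item $P(1)\geq2$;
\item $\ell\geq n(n^2+n+2)$.
\end{enumerate}
\end{thm}

Case (1) is due to Sarkar \cite[Theorem A]{Sar}; we include its short proof. Both cases rest on the following reduction, taken from \cite{Coa,ELM,JR}.

\begin{lemma}\label{lem green}
The bundle $M_L$ is stable if
\begin{equation}\label{eq ratio}
\frac{P(k)-1}{k}<\frac{P(\ell)-1}{\ell}\qquad\text{for all integers }0<k<\ell.
\end{equation}
\end{lemma}
\begin{proof}
Let $F\subset M_L$ have rank $r$ with $0<r<P(\ell)-1$, and let $N=(\det F)^{-1}\equiv H^{\otimes k}$. Then $\HH^0(X,\bigwedge^rM_L\otimes N)\neq0$. By Green's theorem \cite[Theorem 3.a.1]{Gre}, this group vanishes for $r\geq \hh^0(X,N)$. So $\hh^0(X,N)\geq r+1\geq2$, and $k>0$. We need
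\[\frac rk<\frac{P(\ell)-1}{\ell}.\]
This is clear if $k\geq\ell$. If $k<\ell$, it follows from $r\leq P(k)-1$ and \eqref{eq ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm criteria}]
We check \eqref{eq ratio}, and may assume $\ell\geq2$.

(1) Members of $|H|$ are prime divisors. So two distinct members meet in a nonempty subscheme $Z$ of codimension $2$. For $k\geq1$ and $B\equiv H^{\otimes(k+1)}$, we have the Koszul sequence
\[0\to B\otimes H^{-2}\to (B\otimes H^{-1})^{\oplus2}\to B\otimes I_Z\to0.\]
Put $p(0)=1$, and $p(k)=P(k)$ for $k>0$. The sequence gives
\[p(k+1)\geq 2p(k)-p(k-1).\]
The inequality is strict if $B$ is globally generated, hence for $k+1=\ell$. So the first $\ell$ increments of $p$ are non-decreasing, and the last exceeds all the others. As $(p(k)-1)/k$ is the average of the first $k$ increments, \eqref{eq ratio} follows.

(2) Put $m=(n^2+n+2)/2$. By Angehrn and Siu \cite{AS}, $\omega_X\otimes H^{\otimes j}$ is globally generated for $j\geq m$. Since $-K_X$ is nef, there is a globally generated $A\equiv H^{\otimes m}$. Choose a finite morphism $\varphi\colon X\to\PP^n$ with $\varphi^*\OO(1)=A$.

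Each $H\otimes A^{\otimes j}$ with $j\in\mathbb{Z}$ is ample or anti-ample. So the vector bundle $\varphi_*H$ has no intermediate cohomology, and $\varphi_*H=\bigoplus_\nu\OO(-a_\nu)$ by Horrocks' criterion. We have $0\leq a_\nu\leq n$, because $\HH^0(X,H\otimes A^{-1})=\HH^n(X,H)=0$. Comparing values at $t=1+jm$ gives
\[P(t)=\frac1{n!\,m^n}\sum_\nu\prod_{l=1}^n\big(t-1+m(l-a_\nu)\big).\]
The roots of each product lie in $(-mn,mn)$. For $t\geq mn$, each product is therefore positive, with logarithmic derivative greater than $n/(2t)\geq1/t$. Hence $P(t)/t$ and $(P(t)-1)/t$ are strictly increasing on $[mn,\infty)$. This proves \eqref{eq ratio} for $k\geq mn$.

Let $k<mn$. We may assume $P(k)>0$. Choose $j$ with $mn\leq jk<2mn\leq\ell$. The sum map $|H^{\otimes k}|^j\to|H^{\otimes jk}|$ has finite fibers, so $j(P(k)-1)\leq P(jk)-1$. Thus
\[\frac{P(k)-1}{k}\leq\frac{P(jk)-1}{jk}<\frac{P(\ell)-1}{\ell}.\qedhere\]
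\end{proof}

\begin{rmk}
Fujita's freeness conjecture, whose proof is announced in \cite{OAI}, allows $m=n+1$. The bound in (2) then becomes $2n(n+1)$. We do not use this.
\end{rmk}

\section{Non-vanishing on weak Calabi--Yau varieties of Picard number one}\label{section 3}

\begin{thm}\label{thm nonvanishing}
Let $X$ be a weak Calabi--Yau variety of dimension $n\geq2$ with $\rho(X)=1$. If $H^n>v(n)$, then $\hh^0(X,H)\geq n+1$.
\end{thm}

We will bound from below the Seshadri constant
\[\varepsilon(H;x)=\inf_{C\ni x}\frac{H\cdot C}{\mathrm{mult}_xC}\]
at a very general point $x$. If this constant is small, there is a subvariety along which all sections of high order at a point vanish to high order. This step follows ideas of Ein, K\"uchle and Lazarsfeld \cite{EKL}, Hwang and Keum \cite{HK}, and Nakamaye \cite{Nak}. The Wronskian of $|H^{\otimes k}|$ is then a very unstable tensor. We bound its instability by the method of Bogomolov and of Ramanan and Ramanathan \cite{RR}, using that degrees of subsheaves of $\Omega_X$ are integers. Slopes of jet sheaves were used to bound orders of vanishing on Fano varieties by Ran and Clemens \cite{RC}. For surfaces of Picard number $1$, a sharper Seshadri bound is due to Steffens \cite{Ste}.

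Throughout this section $X$ is a weak Calabi--Yau variety of dimension $n\geq 2$ with $\rho(X)=1$. For a coherent sheaf $F$ we put $\deg F=c_1(F)H^{n-1}/H^n\in\mathbb{Z}$.

\begin{lemma}\label{lem BB}
Either $X$ has a finite \'etale cover by an abelian variety, or $\deg F\leq-1$ for every subsheaf $F\subset\Omega_X$ with $0<\rk F<n$.
\end{lemma}
\begin{proof}
By the Beauville--Bogomolov decomposition \cite{Bea}, there is a Galois \'etale cover $X'=A\times\prod_jY_j\to X$, where $A$ is abelian and each $Y_j$ is simply connected with irreducible holonomy. The Ricci-flat K\"ahler form in the class of $H$ splits on $X'$ as $\omega_A+\sum\omega_j$. The Galois group $G$ fixes $\omega_A$ and permutes the $\omega_j$.

The classes of these summands are K\"unneth components of $c_1(H)$, so they are rational. The sum over each $G$-orbit thus gives a rational $(1,1)$-class on $X$. As $\rho(X)=1$, either $X'=A$, or $A$ is a point and $G$ permutes the $Y_j$ transitively.

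In the second case, $\Omega_{X'}$ is the sum of the pullbacks of the $\Omega_{Y_j}$. These are stable of degree $0$ and pairwise non-isomorphic. So a saturated subsheaf of non-negative degree is a sum of some of them. If it is $G$-invariant, it is $0$ or $\Omega_{X'}$.
\end{proof}

\subsection{Propagation of orders of vanishing}
For $k\geq1$ and $m\geq0$, put
\[K_{k,m}(x)=\{s\in\HH^0(X,H^{\otimes k})\mid\ord_xs\geq m\}.\]
For each $k$, fix a dense open set $U_k\subset X$ on which all these spaces have constant dimension. They form vector bundles there. Put $X^\circ=\bigcap_kU_k$. If an irreducible subvariety $W$ meets $X^\circ$, then every dense open subset of $W$ meets $X^\circ$.

For $t>0$ and $x\in X^\circ$, define
\[B_t(x)=\{y\in X\mid \ord_ys\geq\ord_xs-tk\text{ for all }k\geq 1,\ 0\neq s\in \HH^0(X,H^{\otimes k})\}.\]
Clearly
\begin{equation}\label{eq triangle}
y\in B_t(x)\cap X^\circ\quad\Longrightarrow\quad B_{t'}(y)\subset B_{t+t'}(x).
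\end{equation}
For fixed $k$, the defining condition is closed in $U_k\times X$. Intersecting the closures over all $k$ gives a closed set $B_t\subset X\times X$. It contains the diagonal, and its fiber over $x\in X^\circ$ is $B_t(x)$. We use the same notation for its other fibers.

For an irreducible subvariety $W$ meeting $X^\circ$, put
\[\delta_t(W)=\min_{x\in W}\dim_x\big(B_t(x)\cap W\big).\]
By semicontinuity of fiber dimension, the minimum is attained on a dense open subset of $W$.

The next lemma is a form of the differentiation lemma of \cite{EKL}.

\begin{lemma}\label{lem diff}
If $\varepsilon(H;x)<a$ for very general $x$, then $\delta_a(X)\geq1$.
\end{lemma}
\begin{proof}
As above, there is a closed set $Z\subset X\times X$ whose fiber over $x\in X^\circ$ is the common zero locus of all $K_{k,m}(x)$ with $m\geq ak$. For very general $x$, this fiber contains an irreducible curve $C\ni x$ with $H\cdot C<a\,\mathrm{mult}_xC$. So $Z$ has a component $Z_1$ of dimension at least $n+1$ that contains the diagonal. It suffices to show $Z_1\subset B_a$.

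Fix $k$, and let $(x_0,y_0)\in Z_1$ be general. Then $x_0\in U_k$. Since the second projection $Z_1\to X$ is dominant, it has a local holomorphic section $y\mapsto(x(y),y)$ through $(x_0,y_0)$. Let $s\in\HH^0(X,H^{\otimes k})$ have order $m\geq ak$ at $x_0$. Extend it to a holomorphic family $s_x\in K_{k,m}(x)$.

Derivatives in the parameter $x$ satisfy $\partial_x^\alpha s_x\in K_{k,m-|\alpha|}(x)$. For $|\alpha|\leq m-ak$, they therefore vanish on the fiber of $Z_1$ over $x$. Put $\Psi(y,z)=s_{x(y)}(z)$. By the chain rule, all $y$-derivatives of $\Psi$ of order at most $m-ak$ vanish on $\{y=z\}$. So $\Psi$ vanishes to order greater than $m-ak$ along this diagonal. Setting $y=y_0$ gives $\ord_{y_0}s>m-ak$.
\end{proof}

\begin{lemma}\label{lem leaf}
If $\delta_a(X)\geq1$, then there are a subvariety $W$ of dimension $f\geq1$ and a smooth point $y$ of $W$ such that $y\in X^\circ$ and $W\subset B_{fa}(y)$.
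\end{lemma}
\begin{proof}
Among irreducible subvarieties $W$ meeting $X^\circ$ with $\delta_a(W)\geq1$, choose one of least dimension $f$. It suffices to show $\delta_{fa}(W)=f$.

Otherwise $1\leq\delta_a(W)\leq\dots\leq\delta_{fa}(W)\leq f-1$. So for some $j$ we have $\delta_{ja}(W)=\delta_{(j+1)a}(W)=e<f$. Choose $x\in W\cap X^\circ$ attaining both minima. Let $W'$ be an $e$-dimensional component of $B_{ja}(x)\cap W$ through $x$. It is also a component of $B_{(j+1)a}(x)\cap W$.

Let $y\in W'\cap X^\circ$ lie on no other component of the latter set. By \eqref{eq triangle}, $B_a(y)\cap W$ is contained in $W'$ near $y$, and it has positive dimension at $y$. Such points $y$ are dense in $W'$. Hence $\delta_a(W')\geq1$, contradicting the choice of $W$.
\end{proof}

\subsection{Instability of tensors}
We recall some facts from geometric invariant theory. Let $E$ be an $n$-dimensional vector space over a field of characteristic $0$. Let $\mathbb{S}$ be a polynomial functor, homogeneous of degree $d$, and let $0\neq w\in\mathbb{S}(E)$.

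Consider a basis of $E$ with rational weights $\lambda\neq0$ of sum zero. Let $\|\lambda\|$ be the Euclidean norm of the $n$ weights, and let $\mu(w,\lambda)$ be the smallest weight occurring in $w$. Put
\[\theta(w)=\max\Big\{0,\ \sup\frac{\mu(w,\lambda)}{\|\lambda\|}\Big\},\]
where the supremum is over all weighted bases.
\begin{enumerate}
\item[(a)] The function $\theta$ is unchanged by field extension and takes finitely many values, and its level sets are locally closed. If $\theta(w)>0$, the supremum is attained over the ground field \cite{Hes,Kem}.
\item[(b)] Suppose that $\theta(w)>0$ is attained by $\lambda$, whose distinct weights are $\lambda_1>\dots>\lambda_s$. Let $E_j$ be the span of the basis vectors of weight at least $\lambda_j$. Let $\bar w\in\mathbb{S}(\gr E)$ be the part of $w$ of lowest weight. Then on this weight space there is a homogeneous polynomial $\phi$, of some degree $N>0$, with $\phi(\bar w)\neq0$. It is semi-invariant under $\prod_j\mathrm{GL}(E_j/E_{j-1})$, with character
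\[\prod_j\det\nolimits_j^{\,N(d/n+\theta(w)\lambda_j/\|\lambda\|)}\]
\cite[Proposition 1.12]{RR}.
\end{enumerate}

\begin{lemma}\label{lem GIT}
Assume the second alternative of Lemma~\ref{lem BB}. Let $\Lambda$ be a line bundle with a nonzero map $\Lambda\to\mathbb{S}(\Omega_X)$. Suppose that its image has instability $\theta>0$ at the generic point of $X$. Then
\[\theta\leq-\frac{\sqrt n}{2}\deg\Lambda.\]
\end{lemma}
\begin{proof}
Apply (a) and (b) over $\mathbb{C}(X)$. The flag extends to saturated subsheaves $0=E_0\subset\dots\subset E_s=\Omega_X$, which are subbundles outside codimension $2$. Semi-invariants commute with field extension, so we may take $\phi$ with complex coefficients. It defines, outside codimension $2$, a nonzero map
\[\Lambda^{\otimes N}\to\bigotimes_j\det(E_j/E_{j-1})^{\otimes N(d/n+\theta\lambda_j/\|\lambda\|)}.\]
Since $\deg\Omega_X=0$ and $\deg E_j\leq-1$ for $0<j<s$, summation by parts gives
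\[\deg\Lambda\leq\frac{\theta}{\|\lambda\|}\sum_{j=1}^{s-1}(\lambda_j-\lambda_{j+1})\deg E_j\leq-\theta\,\frac{\lambda_1-\lambda_s}{\|\lambda\|}.\]
The $n$ weights have mean zero and lie in $[\lambda_s,\lambda_1]$. So $\|\lambda\|^2\leq n(\lambda_1-\lambda_s)^2/4$, and the lemma follows.
\end{proof}

\subsection{The Wronskian}

\begin{lemma}\label{lem seshadri}
Assume the second alternative of Lemma~\ref{lem BB}. Then, for very general $x$,
\[\varepsilon(H;x)\geq\frac{(H^n)^{1/n}}{n+1}-\frac{\sqrt n}{2}.\]
\end{lemma}
\begin{proof}
Fix $k$, and put $V=\HH^0(X,H^{\otimes k})$. Let $\mathcal{K}_m\subset V\otimes\OO_X$ be the kernel of the map to $(m-1)$-jets of $H^{\otimes k}$, with $\mathcal{K}_0=V\otimes\OO_X$. Taking leading forms embeds
\[\mathcal{G}_m:=(\mathcal{K}_m/\mathcal{K}_{m+1})\otimes H^{-k}\subset\Sym^m\Omega_X.\]
Put $g_m=\rk\mathcal{G}_m$ and $d_k=\sum_mmg_m$. Taking determinants gives the Wronskian
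\[\Lambda_k:=\bigotimes_m\det\mathcal{G}_m\longrightarrow\bigotimes_m\bigwedge\nolimits^{g_m}\Sym^m\Omega_X.\]
The target is a polynomial functor of degree $d_k$ in $\Omega_X$. Since the $\mathcal{K}_m$ filter a trivial bundle, $\deg\Lambda_k=-kP(k)$. By Lemma~\ref{lem GIT}, the generic instability $\theta_k$ of the Wronskian satisfies
\begin{equation}\label{eq upper}
\theta_k\leq\frac{\sqrt n}{2}\,kP(k).
\end{equation}
By (a), we may shrink each $U_k$ so that the Wronskian has instability exactly $\theta_k$ at all of its points.

The Seshadri constant takes the same value at all very general points. Let $a$ be any larger number, and take $W$, $f$ and $y$ from Lemmas~\ref{lem diff} and~\ref{lem leaf}. Choose local coordinates at $y$ with $W=\{z_{f+1}=\dots=z_n=0\}$. A section in $V$ of order $m$ at $y$ has order at least $m-fak$ along $W$. So every monomial of its leading form has degree at most $fak$ in $z_1,\dots,z_f$.

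We claim that
\begin{equation}\label{eq a}
a\geq\frac{d_k}{nkP(k)}-\frac{\sqrt n}2.
\end{equation}
If $f=n$, then $d_k\leq nakP(k)$ and the claim is clear. Suppose $f<n$. Give $dz_1,\dots,dz_f$ the weight $f/n-1$, and the other $dz_j$ the weight $f/n$. Then $\|\lambda\|^2=f(n-f)/n\leq f^2$. Each monomial in a leading form of degree $m$ has weight at least $mf/n-fak$. So every weight of the Wronskian at $y$ is at least $f(d_k/n-akP(k))$. Therefore
\[f\big(d_k/n-akP(k)\big)\leq\theta_k\|\lambda\|\leq f\theta_k,\]
and \eqref{eq a} follows from \eqref{eq upper}.

Finally, counting conditions gives
\[d_k=\sum_{m\geq1}\rk\mathcal{K}_m\geq\sum_{m\geq1}\max\Big\{0,\ P(k)-\binom{n+m-1}{n}\Big\}.\]
Put $\tau=(H^n)^{1/n}$, so that $P(k)\sim(\tau k)^n/n!$. Then
\[\liminf_{k\to\infty}\frac{d_k}{kP(k)}\geq\int_0^\tau\Big(1-\frac{t^n}{\tau^n}\Big)dt=\frac{n\tau}{n+1}.\]
Now let $k\to\infty$ in \eqref{eq a}, and let $a$ decrease to $\varepsilon(H;x)$.
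\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm nonvanishing}]
If $X$ has a finite \'etale cover by an abelian variety, then Riemann--Roch gives $P(1)=H^n/n!>n+1$.

Otherwise Lemmas~\ref{lem BB} and~\ref{lem seshadri}, together with $H^n>v(n)$, give a point $x$ with $\varepsilon(H;x)>n+1$. By Demailly's criterion \cite[\S5.1]{Laz}, $\omega_X\otimes H$ then generates $1$-jets at $x$. Since $K_X\equiv0$, we obtain $\hh^0(X,H)=\hh^0(X,\omega_X\otimes H)\geq n+1$.
\end{proof}

\section{Stability of syzygy bundles in large degree}\label{section 4}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Suppose that $M_L$ is not stable. By Theorem~\ref{thm criteria}, we have $\ell<n(n^2+n+2)$ and $\hh^0(X,H)\leq1$.

If $X$ is weak Calabi--Yau, then $H^n\leq v(n)$ by Theorem~\ref{thm nonvanishing}. If $X$ is Fano, then the bound of Campana, Nadel and Koll\'ar--Miyaoka--Mori for Picard number $1$ (see \cite[Chapter 5]{Deb}) gives
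\[H^n\leq(-K_X)^n\leq\big(n(n+1)\big)^n\leq v(n).\]
Since $\ell<(n+1)^3$ and $v(n)^{1/n}<2(n+1)^2$, we get $L^n<2^n(n+1)^{5n}$.

In both cases $H^n$ and $|K_X\cdot H^{n-1}|$ are bounded in terms of $n$. Smooth polarized $n$-folds for which these two numbers are bounded form finitely many deformation families \cite{KM}. As $\ell$ is also bounded, the same holds for the pairs $(X,L)$.
\end{proof}

By Theorem~\ref{thm criteria}(1), a positive answer to the following question would remove the remaining families.

\begin{question}
Let $X$ be a Fano or weak Calabi--Yau variety with $\rho(X)=1$, $n\geq5$ and $H^n\leq v(n)$. If $X$ has no finite \'etale cover by an abelian variety, is $\hh^0(X,H)\geq2$?
\end{question}

The varieties excluded here are covered by the criterion of \cite{JR}. Indeed, it applies for $n\leq4$, and $P(t)=H^nt^n/n!$ on \'etale quotients of abelian varieties.

\section{Unstable syzygy bundles on Fano varieties of higher Picard number}\label{section 5}
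We now prove Theorem~\ref{thm examples}. As in Brenner's work on monomial syzygy bundles \cite{Bre}, the destabilizing subsheaf comes from sections with a common factor.

\begin{lemma}\label{lem sub}
Let $L$ be globally generated and ample on a smooth projective $n$-fold $X$. Let $N\to L$ be a nonzero map of line bundles, and let $W\subset\HH^0(X,N)$ be a generating subspace of dimension $R+1\geq 2$. Put
\[Q=\hh^0(X,L)-R-1,\qquad t=\frac{N\cdot L^{n-1}}{L^n}.\]
If $tQ<(1-t)R$, then $M_L$ is unstable.
\end{lemma}
\begin{proof}
The kernel of $W\otimes\OO_X\to N$ is a subsheaf of $M_L$ of slope $-tL^n/R$. The slope of $M_L$ is $-L^n/(R+Q)$.
\end{proof}

For $b\geq2$ and $m\geq1$, let $\pi\colon Y=\PP(\OO^{\oplus m}\oplus\OO(2))\to\PP^b$ be the bundle of one-dimensional quotients. Let $\xi$ be the tautological class and $h$ the pullback of the hyperplane class. Then $Y$ is a smooth toric Fano variety of dimension $m+b$ and Picard number $2$, with
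\[-K_Y=(m+1)\xi+(b-1)h.\]
For $\beta\geq1$, the line bundle $L=\xi+\beta h$ is very ample. The summand $\OO(2)$ gives a nonzero map $N=(\beta+2)h\to L$. With $W=\HH^0(Y,N)$, we have
\[R=\binom{b+\beta+2}{b}-1,\qquad Q=m\binom{b+\beta}{b}.\]

\begin{lemma}\label{lem segre}
We have $\dfrac{h\cdot L^{m+b-1}}{L^{m+b}}\leq\dfrac{b}{\beta(m+b-1)}$.
\end{lemma}
\begin{proof}
The two intersection numbers are the coefficients of $x^{b-1}$ and $x^b$ in $(1-\beta x)^{-m}(1-(\beta+2)x)^{-1}$. That is, they equal
\[\sum_{j=0}^{b-1}(\beta+2)^ju_{b-j-1}\quad\text{and}\quad\sum_{j=0}^b(\beta+2)^ju_{b-j},\qquad\text{where }u_l=\beta^l\binom{m+l-1}{l}.\]
For $1\leq l\leq b$, we have
\[\frac{u_{l-1}}{u_l}=\frac{l}{\beta(m+l-1)}\leq\frac b{\beta(m+b-1)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm examples}]
(1) Take $b=r+1$, $m=r-1$ and $\beta=4$. Then $\dim Y=2r$ and $-K_Y=r(\xi+h)$. Lemma~\ref{lem segre} gives $t\leq3b/(4b-6)<1$. Hence
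\[\frac t{1-t}\leq\frac{3b}{b-6},\qquad\text{while}\qquad\frac RQ\geq\frac{1}{b-2}\Big(\frac{(b+5)(b+6)}{30}-1\Big)=\frac{b(b+11)}{30(b-2)}.\]
So Lemma~\ref{lem sub} applies if $(b+11)(b-6)>90(b-2)$, that is, if $b^2-85b+114>0$. This holds for $b\geq84$.

(2) Take $b\geq32$, $m=6b+1$ and $\beta=1$. Then
\[R-Q=\frac{(b+1)b(b-31)}6-1>0.\]
Put $\sigma=h\cdot L^{7b}$. Lemma~\ref{lem segre} gives $L^{7b+1}\geq7\sigma$.

Let $X\in|m\xi+(b-2)h|$ be smooth. Then $\dim X=7b$ and $-K_X=L|_X$, and $\rho(X)=2$ by the Lefschetz theorem. Since $X-L$ is ample, Kodaira vanishing gives $\HH^0(Y,L)\cong\HH^0(X,L|_X)$. So the restriction of $W$ to $X$ has the same $R$ and $Q$. Since $mL-X$ and $X-m(L-h)$ are nef, the value of $t$ on $X$ is
\[\frac{3h\cdot X\cdot L^{7b-1}}{X\cdot L^{7b}}\leq\frac{3m\sigma}{m(L^{7b+1}-\sigma)}\leq\frac12.\]
Hence Lemma~\ref{lem sub} applies.

(3) Keep $Y$, $L$ and $N$ from (2). On $Y$ we have $t\leq3/7$. For $a\geq1$, consider $N\boxtimes\OO(a)\to L\boxtimes\OO(a)$ on $Y\times\PP^1$, with the complete space of sections. The numbers in Lemma~\ref{lem sub} become
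\[t'=\frac{(7b+1)t+1}{7b+2}<\frac12,\qquad R'=(a+1)(R+1)-1>(a+1)Q=Q'.\]
So the syzygy bundle of $L\boxtimes\OO(a)$ is unstable for every $a\geq1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} U. Angehrn, Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995).
\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem{Bre} H. Brenner, \emph{Looking out for stable syzygy bundles}, Adv. Math. 219 (2008).
\bibitem{Cam} C. Camere, \emph{About the stability of the tangent bundle of $\PP^n$ restricted to a surface}, Math. Z. 271 (2012).
\bibitem{CL} F. Caucci, M. Lahoz, \emph{Stability of syzygy bundles on abelian varieties}, Bull. Lond. Math. Soc. 53 (2021).
\bibitem{Coa} I. Coand\u{a}, \emph{On the stability of syzygy bundles}, Internat. J. Math. 22 (2011).
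\bibitem{Deb} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.
\bibitem{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).
\bibitem{ELM} L. Ein, R. Lazarsfeld, Y. Mustopa, \emph{Stability of syzygy bundles on an algebraic surface}, Math. Res. Lett. 20 (2013).
\bibitem{Gre} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984).
\bibitem{Hes} W. Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. 55 (1979).
\bibitem{HK} J.-M. Hwang, J. Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. 325 (2003).
\bibitem{JR} C. Jiang, P. Ren, \emph{Stability of syzygy bundles on varieties of Picard number one}, Int. Math. Res. Not. (2025), rnaf098.
\bibitem{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
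\bibitem{KM} J. Koll\'ar, T. Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. 105 (1983).
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{Nak} M. Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. 357 (2005).
\bibitem{OAI} OpenAI, \emph{Fujita's freeness conjecture}, preprint (2026), github.com/openai/math.
\bibitem{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. 36 (1984).
\bibitem{RC} Z. Ran, H. Clemens, \emph{A new method in Fano geometry}, Int. Math. Res. Not. (2000).
\bibitem{Rek} N. Rekuski, \emph{Stability of kernel sheaves associated to rank one torsion-free sheaves}, Math. Z. 307 (2024).
\bibitem{Sar} S. Sarkar, \emph{Stable and unstable syzygy bundles on certain Picard rank one varieties}, arXiv:2607.10585.
\bibitem{Ste} A. Steffens, \emph{Remarks on Seshadri constants}, Math. Z. 227 (1998).
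\bibitem{Wis} J. Wi\'sniewski, \emph{On a conjecture of Mukai}, Manuscripta Math. 68 (1990).
\end{thebibliography}

\end{document}
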